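# Dark Fluxes from Elastic Collisions near Black Holes and the Dark Eddington Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dark matter ejected from the vicinity of a black hole by elastic self-scattering. Cai, Sun, Zhang and Zhang estimated the flux of black-hole-boosted dark matter by assuming an Eddington luminosity. We derive the flux and its limits from kinetic theory. Elastic collisions alone reach a sharp terminal speed of $0.634c$, and we obtain their spectrum for every isotropic halo. We then show that the dark Eddington limit constrains the momentum flux. For a Newtonian isotropic halo with any profile and optical depth, the mass flux escaping unscattered above speed $w$ is at most $\pi GM/(\sqrt2\,\kappa w)$, where $\kappa=\sigma/m$. We find the optimal bound for transparent halos, a fully relativistic version for anisotropic halos, and bounds that include multiple scattering. Particles falling through a transparent halo also give a lower bound on the flux from Sgr A\*, which requires no spike.

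## I. Introduction

Sub-GeV dark matter in the Galactic halo is too slow to leave a signal in most large detectors. This has motivated searches for faster components, produced by annihilation [1], by semi-annihilation at the Galactic center [2], or by blazar jets [3]. Black holes are natural sites for such acceleration, since particles near them collide at relativistic speeds [4].

Cai, Sun, Zhang and Zhang [5] proposed accreting black holes as sources of dark matter with speed $0.1c$. To make the particles escape at this speed they invoked semi-annihilation, a second species, or dark electromagnetism. They normalized the flux to the dark Eddington luminosity

$$
L_\chi=c\,\Pi_\chi,\qquad \Pi_\chi\equiv\frac{4\pi GM}{\kappa},\qquad \kappa\equiv\frac{\sigma}{m}, \tag{1}
$$

and noted that an Eddington normalization is ad hoc. For self-interacting dark matter without dark radiation, it is not evident that (1) is either attainable or an upper limit. The XENON1T excess behind the proposal was not confirmed by XENONnT [6], but the size of the flux matters for any search.

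The closest recent work is by Acevedo and Ritz [7], who simulated gravitational slingshots off stellar black holes orbiting Sgr A\*. Their mechanism needs no self-interaction and gave speeds up to about $0.08c$. Harada, Nemoto and Miyamoto [8] found a maximal energy $1.343\,mc^2$ for elastic collisions at an extremal Kerr horizon, without a rate. Self-interacting cusps and their accretion have been studied in fluid models [9,10]. Ejection by close encounters is a classical problem for stars [11], and the hard-sphere collision kernel that we use is known from evaporative cooling and scalar kinetics [12]. To our knowledge, neither the spectrum of elastically ejected dark matter nor a limit on its flux has been derived.

In Section II we find the maximal speed and the spectrum. In Section III we replace the assumption (1) by the inequalities collected in Table I. In Section IV we apply the results to Sgr A\* and to stellar black holes. Section V discusses what remains open.

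## II. Dark Matter Ejected from Halos near Black Holes

### A. Collisional environment around the black holes

Consider identical particles of mass $m$ outside a Schwarzschild black hole, and neglect their self-gravity. The total elastic cross section $\sigma$ is constant. Scattering is isotropic in the center-of-mass frame unless stated otherwise. We set $G=c=1$ except in numerical estimates, and write

$$
N=\sqrt{1-2M/r},\qquad v_e=\sqrt{2M/r},\qquad y=1-N\le v_e^2 .
$$

Energies and momenta are per unit mass. A particle with conserved energy $E$ has Lorentz factor $e=E/N$ and momentum $p=\sqrt{e^2-1}$ in the static frame, so $E\ge N$. It is bound if $E\le1$. Otherwise it has kinetic energy $T=E-1$ and speed $w$ at infinity.

Let $\dot M(>w)$ be the rest mass ejected per unit time with terminal speed above $w$. The number flux at distance $d$, the kinetic luminosity and the thrust are

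$$
\Phi=\frac{\dot M(>w)}{4\pi d^2m},\qquad L=\int T\,d\dot M,\qquad \Pi=\int w\,d\dot M .
$$

The thrust is the momentum flux when $w\ll1$, and always $w\dot M(>w)\le\Pi$.

We denote the rest-mass density by $\rho$ in the mean rest frame of the gas and by $\rho_s\ge\rho$ in the static frame. The local and integrated optical depths are

$$
\eta=\kappa\rho r,\qquad \tau(r)=\kappa\int_r^\infty\rho\,dr' . \tag{2}
$$

The total optical depth is $\tau_0$.

*1. The maximal speed.* In a collision $1+2\to3+4$ of bound particles, $E_3+E_4\le2$ and $E_4\ge N$. At most one product is therefore unbound, and it satisfies

$$
T\le y,\qquad w^2\le1-(2-N)^{-2}\le v_e^2 . \tag{3}
$$

The last step uses $N(2-N)\le1$. Bound orbits that do not plunge stay at $r\ge4M$ [13]. For a halo of such orbits,

$$
E_{\max}=2-\frac1{\sqrt2},\qquad w_{\max}\simeq0.634\,c . \tag{4}
$$

This bound is sharp. Take two particles with $E=1$ at a common pericenter $r\to4M$, where $e=\sqrt2$ and $p=1$. Let the cosine of the angle between their momenta be $3-2\sqrt2$. The outcome $\mathbf p_3=\mathbf p_1+\mathbf p_2$, $\mathbf p_4=0$ then conserves four-momentum, with $e_3=2\sqrt2-1$.

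Particle 3 moves tangentially and escapes. Indeed, every centrifugal barrier higher than $E=1$ peaks inside $4M$, so an unbound particle at $r\ge4M$ escapes unless it moves inward.

*2. The collision rate.* Write the rest-mass current as $J^\mu=\int u^\mu dn$, so that $d\rho_s=e\,dn$ and $\rho^2=-J\cdot J$. With $\Lambda=-u_1\cdot u_2$, the number of collisions per unit four-volume, multiplied by $m$, is

$$
\mathcal R=\frac\kappa2\iint dn_1dn_2\sqrt{\Lambda^2-1}.
$$

We have $\iint\Lambda\,dn_1dn_2=\rho^2$. The Cauchy–Schwarz inequality, applied to $\sqrt{\Lambda-1}\sqrt{\Lambda+1}$, gives $\mathcal R\le\frac\kappa2(\rho^4-n^4)^{1/2}$, where $n=\int dn$. Bound particles have $e\le1/N$, hence $n\ge N\rho_s\ge N\rho$. It follows that

$$
\mathcal R\le\frac\kappa2\rho^2\quad\text{for any gas},\qquad
\mathcal R\le\frac\kappa2\rho^2\sqrt{1-N^4}\le\frac{\kappa}{\sqrt2}\rho^2v_e\quad\text{for a bound gas}. \tag{5}
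$$

Equations (3) and (5) hold for any angular dependence of the scattering.

### B. Generating fast dark matter

Let the halo have an isotropic distribution $d\rho_s=f(E)\,d^3p$, apart from the directions emptied by the black hole. For a colliding pair, put

$$
P=|\mathbf p_1+\mathbf p_2|,\qquad s=(e_1+e_2)^2-P^2,\qquad b=\sqrt{1-4/s}.
$$

The Møller velocity is $sb/(2e_1e_2)$. The energy of each product is uniformly distributed on an interval of length $Pb$ centered at $(e_1+e_2)/2$. The average over the angle between the incoming momenta has measure $P\,dP/(2p_1p_2)$.

At fixed energies, $P$ must lie in both $[\,|p_1-p_2|,\,p_1+p_2]$ and $[\,p_3-p_4,\,p_3+p_4]$. For an ejection, $e_4\le e_{1,2}\le e_3$. Since $p(e)$ is increasing and concave, the second interval lies inside the first. The rate per unit $e_3$, counting both products, is thus

$$
\kappa\iint d\rho_{s1}d\rho_{s2}\int_{p_3-p_4}^{p_3+p_4}\frac{s\,dP}{4e_1e_2p_1p_2}
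=8\pi^2\kappa\iint de_1de_2\,f_1f_2\,\bar s\,p_4 .
$$

Here $\bar s=(e_1+e_2)^2-p_3^2-p_4^2/3\ge4$ is the mean of $s$ over the interval. This is the minimum-momentum kernel of Ref. [12]. The four-volume element is $4\pi r^2dr\,dt$ and $de=dE/N$, so the spectrum before attenuation is

$$
\frac{d\dot M}{dT}=32\pi^3\kappa\iint dE_1dE_2\,f_1f_2\int dr\,\frac{r^2}{N^3}\,\bar s\,p_4\,\xi . \tag{6}
$$

The radial integral covers the region where $E_4=E_1+E_2-1-T\ge N$. The factor $\xi\in[0,1]$ is the fraction of these collisions in which both incoming orbits are populated and particle 3 is not captured.

Now suppose that $T$ and the binding energies $\epsilon=1-E$ are small. Then $N\to1$, $\bar s\to4$, $\xi\to1$, and

$$
p_4^2=2\left(M/r-\epsilon_1-\epsilon_2-T\right). \tag{7}
$$

Using $\int_0^1x^{3/2}(1-x)^{1/2}dx=\pi/16$, we obtain the Newtonian spectrum of an arbitrary isotropic halo,

$$
\frac{d\dot M}{dT}=8\sqrt2\,\pi^4\kappa M^3\iint\frac{f(\epsilon_1)f(\epsilon_2)\,d\epsilon_1d\epsilon_2}{(\epsilon_1+\epsilon_2+T)^{5/2}} . \tag{8}
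$$

Equation (8) has two consequences that hold for every halo.

First, the spectrum decreases with $T$, but never faster than $T^{-5/2}$, and $w^3\dot M(>w)$ is nondecreasing. Elastic ejection cannot produce a narrow beam, and it always has a hard tail.

Second, the spectrum is proportional to $\int_0^\infty dz\,z^{3/2}e^{-zT}\hat f(z)^2$, where $\hat f>0$ is the Laplace transform of $f$. By the uniqueness of Laplace transforms, the spectrum and $M$ determine $\sqrt\kappa\,f$.

As an example, a cusp $\rho\propto r^{-\gamma}$ with $1/2<\gamma<7/4$ has $f\propto\epsilon^{\gamma-3/2}$. With $r_T=M/T$, equation (8) becomes

$$
\frac{d\dot M}{dT}=\frac{4\sqrt{2\pi}}{3}\,\Gamma(\gamma+1)^2\,\Gamma\!\left(\tfrac72-2\gamma\right)\frac{\kappa\,\rho(r_T)^2r_T^3}{\sqrt T}\ \propto\ T^{2\gamma-7/2}.
$$

## III. Dark Luminosity and the Eddington Limit

In this section we bound the flux in terms of $\Pi_\chi$. We begin with transparent halos, then include self-shielding, and finally allow repeated scattering.

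### A. Transparent halos

For a Newtonian isotropic halo, $\rho=4\pi\int f\sqrt{2(M/r-\epsilon)}\,d\epsilon$. Integrating over $r$ gives

$$
\tau_0=2\sqrt2\,\pi^2\kappa M\int f(\epsilon)\,\epsilon^{-1/2}d\epsilon .
$$

Let $\langle\cdot\rangle$ average over $\epsilon_1$ and $\epsilon_2$, each drawn from the normalized measure $f\epsilon^{-1/2}d\epsilon$. Equation (8) then implies

$$
\dot M(>w)=\frac{2\sqrt2}{3}\frac{M\tau_0^2}{\kappa}\left\langle\frac{\sqrt{\epsilon_1\epsilon_2}}{(\epsilon_1+\epsilon_2+T)^{3/2}}\right\rangle,\qquad
\Pi=\frac43\frac{M\tau_0^2}{\kappa}\left\langle\frac{\sqrt{\epsilon_1\epsilon_2}}{\epsilon_1+\epsilon_2}\right\rangle ,
$$

with $T=w^2/2$. Now $\sqrt{\epsilon_1\epsilon_2}\le\bar\epsilon\equiv(\epsilon_1+\epsilon_2)/2$, and $\bar\epsilon/(2\bar\epsilon+T)^{3/2}$ is largest at $\bar\epsilon=T$. Therefore

$$
\dot M(>w)\le\frac{\tau_0^2}{9\sqrt3\,\pi}\frac{\Pi_\chi}{w},\qquad \Pi\le\frac{\tau_0^2}{6\pi}\,\Pi_\chi . \tag{9}
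$$

Both constants are optimal. Every monoenergetic halo saturates the second inequality, and the one with $\epsilon=w^2/2$ saturates the first.

### B. Self-shielding

The production rate (9) grows without limit as the halo becomes denser, but the halo also intercepts the ejecta. We now bound the *unscattered* flux, meaning the particles ejected in a collision of two bound particles that escape without colliding again.

Let the halo be stationary and spherical, with a mean velocity that vanishes or points inward. A particle with velocity $\mathbf u$ meets a halo particle of velocity $\mathbf v$ with Møller velocity

$$
\big[(u-v_\parallel)^2+(1-u^2)v_\perp^2\big]^{1/2}\ge u-v_\parallel ,
$$

where the components of $\mathbf v$ refer to the direction of $\mathbf u$. On an outward path the mean of $v_\parallel$ is not positive, so the collision probability per unit proper length is at least $\kappa\rho$. An escaping particle born at $r$ must cross every larger radius on its way out. Its survival probability is therefore at most $e^{-\tau(r)}$.

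*1. Isotropic halos with any profile.* In the Newtonian regime, for every $f(\epsilon)$ and every $\tau_0$, the unscattered flux obeys

$$
\boxed{\ \Pi\le\frac{\pi}{4\sqrt6}\,\Pi_\chi,\qquad \dot M(>w)\le\frac{\Pi_\chi}{4\sqrt2\,w}\ } \tag{10}
$$

The proof compares the emission at each radius with the column above it. Put $\psi=M/r$, $x_i=\epsilon_i/\psi$ and $S=x_1+x_2$, and define

$$
I(r)=\iint d\epsilon_1d\epsilon_2\,f_1f_2\,(1-S)_+^2 .
$$

The emissivity per unit $T$ is $32\pi^2\kappa\iint f_1f_2\,p_4\,d\epsilon_1d\epsilon_2$, with $p_4$ given by (7). Multiplying by $\sqrt{2T}$ and integrating over $T$, we find the thrust produced per unit volume,

$$
q=8\pi^3\kappa\psi^2I .
$$

For the column we use

$$
\int_r^{M/\epsilon}\!\sqrt{2(M/r'-\epsilon)}\,dr'=\frac{r\sqrt{2\psi}}{\sqrt x}\int_x^1\!\sqrt{\frac{1-z}{z}}\,dz\ \ge\ \frac{2r\sqrt{2\psi}}{3}\,\frac{(1-x)^{3/2}}{\sqrt x}.
$$

Multiply by the density, symmetrize in the two energies, and apply the arithmetic–geometric mean inequality. This gives

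$$
\rho\,\tau(r)\ge\frac{64\pi^2}{3}\kappa M\iint_{x_i<1}d\epsilon_1d\epsilon_2\,f_1f_2\,\frac{(1-x_1)(1-x_2)}{(x_1x_2)^{1/4}} .
$$

For $S<1$ the last factor is at least $(1-S)/\sqrt{S/2}$. This in turn is at least $\frac{3\sqrt6}{2}(1-S)^2$, because $(1-S)\sqrt{S/2}$ has its maximum $2/(3\sqrt6)$ at $S=1/3$. Hence $\rho\,\tau(r)\ge32\sqrt6\,\pi^2\kappa MI$, and

$$
\Pi\le\int4\pi r^2q\,e^{-\tau}dr\le\frac{\pi^2M}{\sqrt6}\int\rho\,\tau e^{-\tau}dr=\frac{\pi^2M}{\sqrt6\,\kappa}\int_0^{\tau_0}\tau e^{-\tau}d\tau .
$$

The last integral is at most one, which proves the first inequality.

For the second, put $t=w^2/(2\psi)$. The mass emitted above speed $w$ per unit volume and time, multiplied by $w$, is

$$
\frac{128\pi^2}{3}\kappa\psi^2\iint d\epsilon_1d\epsilon_2\,f_1f_2\,t^{1/2}(1-S-t)_+^{3/2}.
$$

Since $t^{1/2}(1-S-t)_+^{3/2}\le\frac{3\sqrt3}{16}(1-S)_+^2$, this is at most $(\sqrt3/\pi)\,q$. The same radial integral completes the proof of (10).

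The dependence of (10) on $M$, $\kappa$ and $w$ cannot be improved. A monoenergetic halo with a small fixed $\tau_0$ nearly saturates (9) even after attenuation, and so emits a fixed fraction of $\Pi_\chi/w$.

*2. Relativistic and anisotropic halos.* We now allow any distribution of bound orbits, down to the horizon, and any angular dependence of the scattering. In place of isotropy we assume that the density nowhere falls faster than $r^{-\gamma}$, for some $\gamma>1$. In other words, $r^\gamma\rho$ is nondecreasing. Adiabatic spikes, whose slopes are at most $5/2$ [14], are of this kind. Then

$$
\tau(r)\ge\kappa\rho r^\gamma\int_r^\infty r'^{-\gamma}dr'=\frac{\eta}{\gamma-1}. \tag{11}
$$

By (3), each collision ejects at most one particle, with $w\le v_e$ and $T\le v_e^2$. Using (5) and $rv_e^2=2M$,

$$
\Pi\le\int4\pi r^2\mathcal R\,v_e\,e^{-\tau}dr\le\sqrt2\,\Pi_\chi\int\eta\,e^{-\tau}d\tau,\qquad
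L\le\int4\pi r^2\mathcal R\,v_e^2\,e^{-\tau}dr\le L_\chi\int\eta\,e^{-\tau}d\tau .
$$

With (11), the unscattered flux at any optical depth satisfies

$$
\boxed{\ \Pi\le\sqrt2\,(\gamma-1)\,\Pi_\chi,\qquad L\le(\gamma-1)\,L_\chi\ } \tag{12}
$$

For isotropic scattering the luminosity bound is halved. In that case $E-1$ for each product is uniform on an interval whose center is not positive and whose upper end is at most $y$. The two products together carry a mean kinetic energy of at most $y/2$. Thus $L\le L_\chi$ whenever $\gamma\le3$.

Some condition on the halo is needed. Randomly oriented, marginally bound orbits with a common pericenter $r_p$ form a caustic $\rho\propto(r-r_p)^{-1/2}$. Its optical depth is finite, but its collision rate diverges logarithmically.

### C. Multiple scattering

The next three bounds count every escaping particle, however often it has collided.

*1. Arbitrary kinetic flows.* In any collision, including one of unbound particles, the sum of $(E-1)_+$ increases by at most $y$. If both products are unbound, energy conservation prevents any increase. If only particle 3 is unbound, then $E_3-1=(E_1-1)+(E_2-1)+(1-E_4)$, and $1-E_4\le y$.

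Free motion conserves $E$. The first inequality in (5) therefore bounds the rate at which collisions create kinetic energy at infinity:

$$
L\le\frac\kappa2\int\rho^2y\,r^2dr\,d\Omega\le L_\chi\int\overline{\eta^2}\,\frac{dr}{r}. \tag{13}
$$

The bar denotes an average over angles. No symmetry is assumed, and for a time-dependent flow (13) holds on time integration. Energy already carried by unbound particles at the start, or brought in from infinity, is not counted in $L$. Under the slope condition (11), the right side is at most $\frac12(\gamma-1)\tau_0^2L_\chi$.

*2. Gas that is bound on average.* Suppose that on one sphere the gas satisfies $\oint d\Omega\int(E-1)\,d\rho_s\le0$. Let $\eta_s=\kappa\bar\rho_sr$ on that sphere. Whatever the optical depth inside, the net kinetic luminosity through the sphere and the outward flux of fast particles obey

$$
L\le\eta_sL_\chi,\qquad \dot M(>w)\le2\sqrt2\,\eta_s\frac{\Pi_\chi}{w}\quad(w\ge v_e). \tag{14}
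$$

To prove the first inequality, write $L=Nr^2\oint d\Omega\int v_r(E-1)\,d\rho_s$. For a particle with local speed $v$,

$$
v_r(E-1)\le(E-1)+(1+v)(1-E)_+ .
$$

The first term integrates to a nonpositive number. For the second, $(1+v)e\ge(1+v)(1+v^2/2)\ge\frac12[1+(1+v)^2]$, so

$$
N(1+v)(1-Ne)\le N(1+v)-\tfrac12N^2(1+v)^2-\tfrac12N^2\le\tfrac12(1-N^2)=M/r .
$$

This gives $L\le4\pi M\bar\rho_sr=\eta_sL_\chi$.

For the second inequality, the hypothesis limits the mean of $\int(E-1)_+d\rho_s$ to $y\bar\rho_s$, and $Ny\le M/r$. A particle with terminal speed $w'\ge w\ge v_e$ has $v^2\le w'^2+v_e^2\le2w'^2$ and $T\ge w'^2/2$. Hence $v/T\le2\sqrt2/w$, and the bound follows.

In a stationary flow the net luminosity is the same through every sphere. Such a flow can exceed $L_\chi$ only if its gas is unbound on average on every sphere with $\eta_s\le1$. This is the kinetic counterpart of the classical Eddington argument.

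*3. Opaque accretion.* The hypothesis of the last paragraph can be dropped in the Newtonian conducting-fluid model commonly used for self-interacting halos [10,15]. Outward conduction in accretion flows has been studied for plasmas [16]. Here the hard-sphere conductivity limits it, whatever the accretion rate.

Consider a steady spherical inflow with rate $\dot M_a\ge0$, radial velocity $u$ and temperature $m\theta$. Its conserved outward energy flux is

$$
L=-4\pi r^2K\theta'-\dot M_aB,\qquad B=\frac{u^2}{2}+\frac52\theta-\frac Mr .
$$

We assume only that $0\le K\le K_0\sqrt\theta$, where $K_0=75\sqrt\pi/(64\kappa)$ is the short-mean-free-path coefficient. The usual interpolation to long mean free paths satisfies this. The temperature tends to a positive constant at infinity. No heat comes out of the black hole, so $\theta'\ge0$ at the inner boundary.

If $L>0$, then $B<0$ at the inner boundary. There is therefore a largest radius $r_1$ at which $\theta=\theta_1\equiv2M/(5r_1)$. Outside it $B>0$, so $\theta'<0$ and $-4\pi r^2K_0\sqrt\theta\,\theta'\ge L$. Dividing by $r^2$ and integrating from $r_1$ to infinity gives $L\le\frac{8\pi}{3}K_0r_1\theta_1^{3/2}$, that is,

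$$
\boxed{\ L\le\frac{\sqrt{5\pi}}{16}\,v_e(r_1)\,\Pi_\chi<\frac14L_\chi\ } \tag{15}
$$

The accretion rate may be arbitrarily far above the Eddington rate. The luminosity is still limited by $\Pi_\chi$ times an escape speed.

**Table I.** Bounds on the dark flux and their hypotheses.

| Flux | Hypotheses | Bound |
|---|---|---|
| Produced by bound pairs | Newtonian, isotropic | $w\dot M\le\tau_0^2\Pi_\chi/(9\sqrt3\pi)$, optimal |
| Unscattered, any $\tau_0$ | Newtonian, isotropic | $w\dot M\le\Pi_\chi/(4\sqrt2)$ |
| Unscattered, any $\tau_0$ | Schwarzschild, slope at most $\gamma$ | $\Pi\le\sqrt2(\gamma-1)\Pi_\chi$ |
| Total | Schwarzschild, any flow | $L\le L_\chi\int\overline{\eta^2}\,d\ln r$ |
| Total, any $\tau_0$ | Schwarzschild, one sphere bound on average | $L\le\eta_sL_\chi$ |
| Total, any $\tau_0$ | Steady conducting fluid | $L<v_e(r_1)\Pi_\chi/4$ |

## IV. Possible Signals and Benchmark Parameters

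We keep the benchmark of Ref. [5], $\Phi\sim10^{-6}\,{\rm cm^{-2}s^{-1}}$ at $w=0.1c$ [17], as a reference value. We take $\kappa=0.1\,{\rm cm^2/g}$. A constant cross section of this size at relativistic speeds is compatible with $s$-wave unitarity for $m$ below a few hundred MeV.

If all of $L_\chi$ were kinetic energy at $0.1c$, the mass flux would be $200\,\Pi_\chi/c$. The ceiling (10) is $1.8\,\Pi_\chi/c$, about 110 times lower. If $L_\chi$ includes the rest mass, as the distances quoted in Ref. [5] suggest, the mass flux is $\Pi_\chi/c$. This lies just below the ceiling, but by (9) it requires $\tau_0>2$. A transparent halo gives at most a fraction $0.2\,\tau_0^2$ of it.

*1. A lower bound for Sgr A\*.* The production rate can only increase when particles are added. In a transparent halo, the particles that fall in from the surrounding core therefore set a floor, whether or not a bound spike survives.

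Let an isotropic Maxwellian core, with density $\rho_c$ and one-dimensional dispersion $v_c\ll w$, feed the black hole. By Liouville's theorem its particles arrive with $E\simeq1$ and $\int f\,dE=\rho_c/[(2\pi)^{3/2}v_c]$.

At $r\ge4M$ they fill all directions except the outgoing cone with angular momentum below $4M$. Its half-angle satisfies $\sin^2\alpha=8MN^2/r$, so it covers a fraction at most $4M/r$ of the sky.

The capture cone of the ejected particle is no wider. To see this, note that a particle moving inward at angle $\alpha$ to the radial direction turns back if, at some $r'<r$ with lapse $N'$,

$$
N^2-N'^2\le p^2\left(N'^2r^2\sin^2\!\alpha/r'^2-N^2\right).
$$

The left side is positive, so the condition remains true when $p$ increases.

Before these three cones are removed, each of the three directions is uniformly distributed. Hence $\xi\ge1-12M/r$. Insert this in (6), together with $\bar s\ge4$, $N\le1$ and $p_4^2\ge2M/r-2T$. Extending the resulting integral to $r<12M$ only adds a negative term. The mean of $M/r$ with weight $r^2\sqrt{M/r-T}$ is $2T$, so for $T<1/24$,

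$$
\frac{d\dot M}{dT}\ge\frac{\sqrt2\,\pi\kappa\rho_c^2M^3}{v_c^2\,T^{5/2}}\,(1-24T). \tag{16}
$$

This includes the relativistic corrections. Integrating up to $T=1/24$ multiplies the Newtonian result by $1-72T+2(24T)^{3/2}$. At $w=0.1c$ we obtain

$$
\dot M(>w)\ge0.7\times\frac{8\pi}{3}\,\frac{\kappa\rho_c^2(GM)^3}{v_c^2\,w^3}.
$$

For $M=4.3\times10^6M_\odot$ and $d=8.2$ kpc, this is

$$
\Phi(>0.1c)\gtrsim\frac{2\times10^{-8}}{\rm cm^2\,s}\left(\frac{\kappa}{0.1\,{\rm cm^2/g}}\right)\left(\frac{\rho_c}{100\,M_\odot/{\rm pc}^3}\right)^2\left(\frac{240\,{\rm km/s}}{v_c}\right)^2\frac{\rm GeV}{m}. \tag{17}
$$

The fiducial $\rho_c$ and $v_c$ are close to those of the NFW model in Ref. [7]. The column to the Earth is then about $0.3\,{\rm g/cm^2}$, so attenuation is a few percent. For these values, elastic scattering alone supplies the benchmark flux when $m\lesssim20$ MeV. Self-interactions may lower the central density, in which case the floor falls as $\rho_c^2$.

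*2. Stellar black holes.* Suppose that a bound halo of non-plunging orbits has $f\le f_{\max}$. Then $\rho\le\frac{4\pi}{3}f_{\max}(v_e/N)^3$ and $N^2\ge1/2$. Integrating (5) over $r\ge4M$ bounds the ejection rate at all speeds:

$$
\dot M\le1.5\times10^4\,\kappa f_{\max}^2(GM)^3c . \tag{18}
$$

The local Galactic value is $f_{\max}\simeq10^{-47}\,{\rm g\,s^3\,cm^{-6}}$. With this value a $10M_\odot$ black hole ejects at most about $10$ g/s. At 1 kpc the flux is ten orders of magnitude below the benchmark, even for $m=1$ MeV. Such a source needs a phase-space density at least $10^5$ times the local one.

**Table II.** Values of $\Phi(>0.1c)\times(m/{\rm GeV})$ in ${\rm cm^{-2}s^{-1}}$, for $\kappa=0.1\,{\rm cm^2/g}$. The first two rows are Newtonian.

| | Sgr A\* | $10M_\odot$ at 1 kpc |
|---|---|---|
| Unscattered ceiling (10) | $3\times10^2$ | $5\times10^{-2}$ |
| Optimal transparent bound (9) | $34\,\tau_0^2$ | $5\times10^{-3}\,\tau_0^2$ |
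| Phase-space bound (18) | – | $5\times10^{-20}$ |
| Floor (17) | $2\times10^{-8}$ | – |

## V. Discussion and Summary

We have shown that elastic self-scattering is enough for a black hole to eject dark matter at $0.1c$, and that halos of non-plunging orbits reach $0.634c$. For isotropic halos the spectrum is given by (6) and (8). The Eddington normalization assumed in Ref. [5] is replaced by derived limits. Denser halos produce more fast particles but also shield them, and the balance caps the unscattered thrust at a fixed multiple of $4\pi GM/\kappa$. Ejecta of speed $w$ then carry a kinetic luminosity of at most order $(w/c)L_\chi$, which is smaller by a further factor $\tau_0^2$ in a transparent halo.

One gap should be stated plainly. For opaque halos, we have bounded the rescattered flux only when the gas is bound on average at a transparent radius, or within the conducting-fluid model. We have not proved an unconditional limit, independent of optical depth, for all stationary solutions of the Boltzmann equation. We also do not claim that the constants in (10), (12) and (15) are optimal.

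Black hole spin, velocity-dependent cross sections and dissipative dark sectors would require separate treatments. For a constant cross section, the flux from Sgr A\* has a floor fixed by $\kappa$ and the Galactic core, and its spectrum encodes the dark matter distribution deep inside the sphere of influence.
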